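\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{conjecture*}{Conjecture}

\title{Visibility and chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two corners of a simple polygon are adjacent in its visibility graph if the segment between them stays in the polygon.
Davies, Krawczyk, McCarty, and Walczak showed that such a graph with clique number $\omega$ can be colored with $3\cdot4^{\omega-1}$ colors, and they conjectured that polynomially many colors suffice.
We prove their conjecture with the bound $\mathcal O(\omega^{14})$.
The bound holds for all curve pseudo-visibility graphs and for all capped ordered graphs, also known as terrain-like graphs.
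\end{abstract}

\maketitle

\section{Introduction}

The \emph{visibility graph} of a simple polygon has the corners of the polygon as its vertices.
Two corners are adjacent if the segment joining them avoids the exterior of the polygon.
These graphs are among the basic objects of computational geometry, and here we are interested in their colorings.

Every graph $G$ satisfies $\omega(G)\le\chi(G)$, where $\omega(G)$ is the clique number and $\chi(G)$ is the chromatic number.
A class of graphs is \emph{$\chi$-bounded} if $\chi$ is bounded by a function of $\omega$ throughout the class, and \emph{polynomially $\chi$-bounded} if that function can be a polynomial; see the survey~\cite{SS}.
Briański, Davies, and Walczak~\cite{BDW} showed that the second property is strictly stronger, even for hereditary classes.

Kára, Pór, and Wood~\cite{KPW} asked whether polygon visibility graphs are $\chi$-bounded.
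Davies, Krawczyk, McCarty, and Walczak~\cite{DKMW} answered positively, with the bound $3\cdot4^{\omega-1}$.
Their theorem covers \emph{curve pseudo-visibility graphs}, a hereditary class containing all polygon and pseudo-polygon visibility graphs.
They reduced the problem to a purely combinatorial one.
A graph with a linear order on its vertices is \emph{capped} if for all vertices $a<b<c<d$,
\[
ac,\,bd\in E(G)\quad\Longrightarrow\quad ad\in E(G).
\]
Visibility graphs of terrains have this property, and for this reason capped graphs are also called \emph{terrain-like}~\cite{AFKS}.
The bound for capped graphs in~\cite{DKMW} is $4^{\omega-1}$, and the following was left open there.

\begin{conjecture*}[\cite{DKMW}]
The class of capped graphs, and hence the class of curve pseudo-visibility graphs, is polynomially $\chi$-bounded.
\end{conjecture*}

We are not aware of any earlier subexponential bound, even for polygons.
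We prove the conjecture.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that $\chi(G)\le c\cdot\omega(G)^{14}$ whenever $G$ is a capped graph or a curve pseudo-visibility graph.
In particular, this holds for the visibility graph of every simple polygon.
\end{theorem}

The proof is constructive.
Its only nontrivial subroutines find a maximum clique in a capped graph and color a capped graph of bounded clique number.
Both run in polynomial time by~\cite{DKMW}.
Thus, given a capped graph with its order, the coloring can be computed in polynomial time.
Our constant $c$ is very large, and we have no reason to think that the exponent $14$ is optimal.

The plan of the proof resembles that of Blake, Hodor, Micek, Seweryn, and Trotter~\cite{BHMST}, who bounded the dimension of a poset with a planar cover graph by a polynomial in its standard example number.
They sort conflicts into types according to positions relative to leftmost and rightmost witnessing paths.
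For several types, rerouting crossing paths turns a long sequence of conflicts into a large standard example.
Each type then gets its own coordinate in a product coloring.
Capped graphs have the same rerouting built in.
Indeed, suppose that edges are witnessed by directed paths between boundary points of a planar digraph in a disc.
For $a<b<c<d$, paths from $a$ to $c$ and from $b$ to $d$ must meet, and together they contain a path from $a$ to $d$.
Our proof has a similar shape, with cliques in place of standard examples, although we use no theorem of~\cite{BHMST}.

A second ingredient comes from the work of Davies and McCarty~\cite{DM} and of Davies~\cite{D} on circle graphs.
They cut the ground line at \emph{pillars} and insert each batch of pillars in a balanced binary order.
The phases in Section~\ref{sec:witnesses} use this device.

Theorem~\ref{thm:main} follows by iterating the next statement, which lowers the clique number by a constant factor using a constant number of parts.
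For a positive integer $\omega$, let $h(\omega)$ be the least positive integer $h$ with
\[
2^h>8(2\omega+1)h.
\]
Note that $h(\omega)=\mathcal O(\log\omega)$.

\begin{theorem}\label{thm:partition}
Let $G$ be a capped graph with clique number at most $\omega$.
Then $V(G)$ can be partitioned into at most $513$ sets, each inducing a graph with clique number at most $\frac58\omega+4h(\omega)+3$.
\end{theorem}

\section{Outline of the proof}

Let $m$ be slightly larger than $\omega/2$.
We cut the ordered vertex set recursively into intervals.
When a cut separates a vertex from a clique of size $m$ in its neighborhood, we remove the vertex.
We paint it blue if the clique is on its left and red if the clique is on its right.
The vertices that are never removed contain no clique larger than $m$.

Blue cliques may still be large, but only in one way.
Apart from its last $m+1$ vertices, a blue clique is removed one vertex at a time along a single branch of the recursion.
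Each of these vertices immediately precedes the next interval of the branch, and we call such vertices \emph{posts}; see Proposition~\ref{prop:blue}.
This holds however the cuts are chosen.
It remains to choose the cuts so that long cliques of posts can be broken with a constant number of colors.

To each blue vertex $v$ we attach a clique $X(v)$ of neighbors on its left.
The \emph{witness} of $v$ is the leftmost common neighbor of $X(v)$ to the right of $v$.
A post is \emph{closed} if its witness is left of the current interval, and \emph{open} otherwise.
Each type has its own coordinate in the final coloring.

If a post $v$ of a clique is closed, then $X(v)$ extends through the later vertices of the clique.
The size of $X(\cdot)$ therefore grows along the clique, and a rounded value of this size serves as one coordinate.

For open posts, we cut next to their leftmost neighbors.
This forces two open posts to be adjacent unless they were removed at nearly the same time or very recently; see Proposition~\ref{prop:adjacent}.
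Large cliques of open posts in different colors then combine into one clique.
Hence some color is always lightly used, and choosing that color gives the other coordinate.

\section{Preliminaries}

All graphs are finite and simple, and $[k]=\{1,\dots,k\}$.
We write $N(v)$ for the neighborhood of $v$.
An \emph{$m$-clique} is a clique with $m$ vertices, and the empty set counts as a clique.

In an ordered graph, $u$ is \emph{left} of $v$ if $u<v$.
A vertex or a set is left of a set $S$ if it is entirely left of every member of $S$, and \emph{right} is defined likewise.
An \emph{interval} is a nonempty set of consecutive vertices.
A \emph{gap} is the place between two consecutive vertices, which are its \emph{ends}.
An interval \emph{contains} a gap if it contains both ends.

Induced subgraphs of capped graphs are capped, and reversing the order preserves being capped.
We use the definition in the following form.

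\begin{obs}\label{obs:cross}
Let $u<y<v$ be vertices of a capped graph with $u$ adjacent to $v$, and let $x\in N(y)$.
\begin{enumerate}
\item[$(L)$] If $x<u$, then $x$ is adjacent to $v$.
\item[$(R)$] If $x>v$, then $x$ is adjacent to $u$.
\end{enumerate}
\end{obs}

The next theorem is the only outside result in the proof of Theorem~\ref{thm:main}.
It is also all that we need to know about visibility.

\begin{theorem}[Davies, Krawczyk, McCarty, and Walczak~\cite{DKMW}]\label{thm:DKMW}
\hfill
\begin{enumerate}
\item[(i)] Every capped graph with clique number $\omega\ge1$ has chromatic number at most $4^{\omega-1}$.
\item[(ii)] The vertex set of every curve pseudo-visibility graph can be partitioned into three sets, each inducing a graph that is capped under a suitable order.
\end{enumerate}
\end{theorem}

Throughout Sections~\ref{sec:trees}--\ref{sec:coloring}, we fix a nonempty capped graph $G$ and an integer $\omega\ge\omega(G)$.
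We put
\[
m=\lfloor\omega/2\rfloor+1\qquad\text{and}\qquad h=h(\omega).
\]
Thus $\omega\le2m-1$.

\section{Splitting trees}\label{sec:trees}

\subsection{Splitting an interval}
Let $S$ be an interval containing a gap $g$.
Let $S^-$ and $S^+$ be the parts of $S$ to the left and to the right of $g$.
To \emph{split $S$ at $g$} is to do the following.
\begin{itemize}
\item Paint \emph{blue} each $v\in S^+$ such that $N(v)$ contains an $m$-clique lying left of $g$.
\item Paint \emph{red} each $v\in S^-$ such that $N(v)$ contains an $m$-clique lying right of $g$.
\end{itemize}
These cliques are taken in the whole graph $G$, so they may use vertices outside $S$.
The \emph{children} of $S$ are the maximal intervals that lie in $S^-$ or in $S^+$ and consist of unpainted vertices.

Start with $V(G)$ and recursively split every interval with at least two vertices, at any gap.
The resulting intervals are the nodes of a rooted tree, which we call a \emph{splitting tree}.
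Every vertex is either painted at exactly one node or ends up in a singleton node.
In the second case we call it \emph{white}.
The nodes containing a vertex $z$ form a path from the root, the \emph{branch} of $z$.

Let $S'$ be a child of $S$.
If the vertex immediately preceding $S'$ is painted blue at $S$, then it is the \emph{left post} of $S'$.
If the vertex immediately following $S'$ is painted red at $S$, then it is the \emph{right post} of $S'$.
We write $L(S)$ for the set of left posts of $S$ and of its ancestors.
The set $L(S)$ is left of $S$.
Consequently, the left posts along a branch appear in increasing order.

\subsection{Cliques of one paint}
The two propositions below hold for every splitting tree.

\begin{proposition}\label{prop:white}
Every clique of white vertices has size at most $m$.
\end{proposition}
\begin{proof}
Suppose that $v_1<\dots<v_{m+1}$ is a white clique.
Let $S$ be the last node containing both $v_1$ and $v_2$, and let $S$ be split at $g$.
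If $g$ is between $v_1$ and $v_2$, then the clique $\{v_2,\dots,v_{m+1}\}$ makes $v_1$ red, a contradiction.

Otherwise $v_1$ and $v_2$ are on the same side of $g$, so some $y$ with $v_1<y<v_2$ is painted at $S$.
Let $X$ be an $m$-clique responsible for this.
If $y$ is blue, then $X$ is left of $g$ and hence left of $v_1$.
Observation~\ref{obs:cross}$(L)$ gives $X\subseteq N(v_2)$, so $v_2$ is blue.
If $y$ is red, then Observation~\ref{obs:cross}$(R)$ shows in the same way that $v_1$ is red.
Both outcomes are impossible.
\end{proof}

\begin{proposition}\label{prop:blue}
Let $a\ge1$, and let $v_1<\dots<v_{a+m}$ be a clique of blue vertices.
Then each of $v_1,\dots,v_{a-1}$ is the left post of a node on the branch of $v_a$.
\end{proposition}
\begin{proof}
Let $z=v_a$ and $Z=\{v_{a+1},\dots,v_{a+m}\}$, and fix $i<a$.
Let $S$ be the last node containing both $v_i$ and $z$, and let $S$ be split at $g$.

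If $g$ is between $v_i$ and $z$, then $Z$ makes $v_i$ red, a contradiction.

Suppose that $g$ is right of $z$.
Neither $v_i$ nor $z$ is painted at $S$, since they are not red.
They do not lie in a common child, so some $y$ with $v_i<y<z$ is painted red at $S$.
An $m$-clique responsible for this lies right of $z$, and by Observation~\ref{obs:cross}$(R)$ it is contained in $N(v_i)$.
Again $v_i$ is red, a contradiction.

Hence $g$ is left of $v_i$.
Suppose that some $y$ with $v_i<y\le z$ is painted at $S$.
Then $N(y)$ contains an $m$-clique $X$ lying left of $v_i$.
For each $v\in Z$, Observation~\ref{obs:cross}$(L)$ applied to $v_i<y<v$ gives $X\subseteq N(v)$.
Thus $X\cup Z$ is a clique of size $2m>\omega$, which is impossible.

It follows that all vertices $y$ with $v_i<y\le z$ lie in one child $S'$ of $S$.
By the choice of $S$, we have $v_i\notin S'$.
Therefore $v_i$ is painted at $S$, and it is the left post of $S'$.
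\end{proof}

\section{Leftmost and rightmost witnesses}\label{sec:witnesses}

We now construct one particular splitting tree, from the root downwards.
Each definition below refers only to the part of the tree already built.
We give definitions and statements for blue vertices and left posts.
Their versions for red vertices and right posts are obtained by reversing the order, and the construction treats both sides alike.

\subsection{Phases}
Certain nodes with at least two vertices are \emph{starting nodes}.
The root is one, unless it is a singleton.
Each starting node $S$ receives a nonempty set of gaps contained in $S$, called its \emph{targets}, which we specify shortly.

We split $S$ at a median target.
Each descendant that still contains targets of $S$ is split at a median of the targets it contains.
A child containing none of them becomes a new starting node, unless it is a singleton.
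The nodes split at targets of $S$ form the \emph{phase} of $S$.

Along any branch, we denote the starting nodes by $S_1\supsetneq S_2\supsetneq\cdots$, and we put $S_0=V(G)$.
If $v$ is painted in the phase of $S_j$, then we write $\varphi(v)=j$; note that $v\in S_j$.
A left post $v$ of a node on the branch belongs to $L(S_t)$ if and only if $\varphi(v)\le t-1$.

\subsection{Witnesses and targets}
Let $v$ be a blue vertex with $\varphi(v)=j$.
Among the cliques in $N(v)$ that lie left of $S_{j-1}$ and have at most $m-1$ vertices, choose a largest one and call it $X(v)$.
The \emph{witness} $e(v)$ is the leftmost vertex that is right of $v$ and adjacent to every member of $X(v)$.
If no such vertex exists, then $e(v)=\infty$, which we regard as right of all vertices.

Let $S$ be a node, and let $v\in L(S)$ have a neighbor in $S$.
We say that $v$ is \emph{closed at $S$} if $e(v)$ is left of $S$, and \emph{open at $S$} otherwise.
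If $v\in L(S)$ is open at a descendant of $S$, then it is open at $S$.

Now let $S$ be a starting node.
For every $v\in L(S)$ that is open at $S$, we \emph{mark}
\begin{itemize}
\item the leftmost neighbor of $v$ in $S$, and
\item the witness $e(v)$, if it belongs to $S$.
\end{itemize}
We mark the corresponding vertices for the open right posts as well.
The targets of $S$ are the gaps contained in $S$ that have a marked end.
If there are none, we take one arbitrary gap contained in $S$ as the only target.
This completes the construction.

\subsection{Properties of the tree}
In this subsection, $S_1,\dots,S_t$ are the first $t$ starting nodes of a branch.

\begin{obs}\label{obs:marked}
For $1\le j<t$, no vertex marked at $S_j$ belongs to $S_{j+1}$.
\end{obs}
\begin{proof}
The interval $S_{j+1}$ has at least two vertices, so each of them is an end of a gap contained in $S_{j+1}$.
None of these gaps is a target of $S_j$.
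\end{proof}

The type of a post is settled once a full phase has passed after its removal.

\begin{proposition}\label{prop:settled}
Let $v\in L(S_t)$ have a neighbor in $S_t$, and suppose that $j=\varphi(v)\le t-2$.
If $v$ is closed at $S_t$, then $e(v)$ is left of $S_{j+2}$.
If $v$ is open at $S_t$, then $e(v)$ is right of $S_{j+2}$.
\end{proposition}
\begin{proof}
Suppose that $e(v)\in S_{j+2}$.
Then $v$ is open at $S_{j+1}$ and $e(v)$ is marked there, contrary to Observation~\ref{obs:marked}.
So $e(v)$ is left or right of $S_{j+2}$.
Since $S_t\subseteq S_{j+2}$, it lies on the same side of $S_t$.
\end{proof}

The next proposition is the reason for our choice of targets.

\begin{proposition}\label{prop:adjacent}
Let $u,v\in L(S_t)$ be open at $S_t$, and suppose that $\varphi(u)+2\le\varphi(v)\le t-2$.
Then $u$ and $v$ are adjacent.
\end{proposition}
\begin{proof}
Let $j=\varphi(v)$, and let $y'$ be a neighbor of $u$ in $S_t$.
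We have $u\in L(S_{j-1})$, and $u$ is open at $S_{j-1}$.
Hence the leftmost neighbor $y$ of $u$ in $S_{j-1}$ is marked at $S_{j-1}$.
By Observation~\ref{obs:marked}, $y\notin S_j$.
As $y\le y'$ and $y'\in S_j$, the vertex $y$ is left of $S_j$.
Since $v\in S_j$ and $v$ is left of $S_t$, we obtain
\[
u<y<v<y'.
\]

By Proposition~\ref{prop:settled}, $y'<e(v)$.
By the definition of $e(v)$, some $x\in X(v)$ is not adjacent to $y'$.
In particular, $x\ne u$.
If $x<u$, then the edges $xv$ and $uy'$ with $x<u<v<y'$ force the edge $xy'$, a contradiction.
Thus $u<x$.

Finally, $x$ is left of $S_{j-1}$, so $u<x<y<v$.
The edges $uy$ and $xv$ force the edge $uv$.
\end{proof}

\begin{proposition}\label{prop:short}
Every branch has at most $h$ nodes in each phase.
In particular, at most $h$ left posts of its nodes share a value of $\varphi$.
\end{proposition}
\begin{proof}
Each node of a branch paints at most one left post of a node of that branch, so the first assertion implies the second.
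We prove the first for the phase of $S_t$ by induction on $t$.

Consider the values $j\le t-2$ that $\varphi$ takes on the left posts open at $S_t$, and choose one such post for each value.
By Proposition~\ref{prop:adjacent}, the posts chosen for even values form a clique, and so do those chosen for odd values.
Hence there are at most $2\omega$ such values.
The only other possible value is $t-1$.
By induction, at most $(2\omega+1)h$ left posts are open at $S_t$.
The same bound holds for right posts.

Each open post marks at most two vertices, and each vertex is an end of at most two gaps.
Thus $S_t$ has at most $8(2\omega+1)h<2^h$ targets.
If a node containing $M$ targets is split at a median one, then each child contains at most $\lfloor M/2\rfloor$ of them.
After $h$ splits, no target remains.
\end{proof}

\section{The product coloring and the coloring lemma}\label{sec:coloring}

We first give each starting node a label $\gamma\in[32]$, going from the root downwards.
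Let $S_t$ be a starting node, with $S_1,\dots,S_{t-1}$ the starting nodes above it.
For $c\in[32]$, let
\[
A_c=\{v\in L(S_t): v\text{ is open at }S_t,\ \varphi(v)\le t-2,\ \gamma(S_{\varphi(v)})=c\}.
\]
Let $\gamma(S_t)$ be a value of $c$ for which $G[A_c]$ has the smallest clique number.

\begin{proposition}\label{prop:light}
For $c=\gamma(S_t)$, every clique in $A_c$ has size at most $\omega/16$.
\end{proposition}
\begin{proof}
For each $c\in[32]$, take a maximum clique $Q_c$ in $A_c$.
These cliques are pairwise disjoint; let $Q$ be their union.
Consider distinct $u,v\in Q$ with $\varphi(u)\equiv\varphi(v)\pmod2$.
If $\varphi(u)=\varphi(v)$, then $u$ and $v$ belong to the same $Q_c$, so they are adjacent.
Otherwise they are adjacent by Proposition~\ref{prop:adjacent}.
Thus $Q$ is a union of two cliques, and $\sum_c|Q_c|\le2\omega$.
The smallest term is at most $2\omega/32$.
\end{proof}

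Put
\[
q=\lfloor\omega/16\rfloor+1,\qquad w=\lceil m/8\rceil,\qquad a=q+w+4h+1.
\]
For a blue vertex $v$ painted in the phase of a starting node $S$, define
\[
\kappa(v)=\bigl(\gamma(S),\ \lfloor|X(v)|/w\rfloor\bigr).
\]
Since $|X(v)|\le m-1<8w$, the map $\kappa$ takes at most $32\cdot8=256$ values.

\begin{lemma}[Coloring lemma]\label{lem:coloring}
There is no clique of $a+m$ blue vertices on which $\kappa$ is constant.
\end{lemma}
\begin{proof}
Suppose that $v_1<\dots<v_{a+m}$ is such a clique.
Let $z=v_a$ and $t=\varphi(z)$, and let $S_1,\dots,S_t$ be the starting nodes on the branch of $z$.
By Proposition~\ref{prop:blue}, the vertices $v_1,\dots,v_{a-1}$ are left posts of nodes on this branch.
Hence
\[
\varphi(v_1)\le\dots\le\varphi(v_{a-1})\le t.
\]
By Proposition~\ref{prop:short}, each value occurs at most $h$ times among these $a-1$ numbers.

Since $q\le a-1-2h$, we have $\varphi(v_q)\le t-2$.
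So $v_1,\dots,v_q$ belong to $L(S_t)$, and each has the neighbor $z$ in $S_t$.
They have the same first coordinate of $\kappa$ as $z$, namely $\gamma(S_t)$.
As $q>\omega/16$, Proposition~\ref{prop:light} shows that they are not all open at $S_t$.
Fix $i\in[q]$ such that $v_i$ is closed at $S_t$, and let $j=\varphi(v_i)$.
By Proposition~\ref{prop:settled},
\[
e(v_i)\text{ is left of }S_{j+2}.
\]

There are at least $w+4h$ indices $\ell$ with $i<\ell<a$.
At most $4h$ of them have $\varphi(v_\ell)\in\{j,j+1,t-1,t\}$.
We can therefore choose a set $Y$ of $w$ vertices $v_\ell$ with
\[
i<\ell<a\qquad\text{and}\qquad j+2\le\varphi(v_\ell)\le t-2.
\]
Let $Z=\{v_{a+1},\dots,v_{a+m}\}$.
The set $Y\cup\{z\}$ lies in $S_{j+2}$, and $Z$ is right of $z$.
Hence every $v\in Y\cup\{z\}\cup Z$ satisfies $v_i<e(v_i)<v$.
The clique $X(v_i)$ is left of $v_i$ and contained in $N(e(v_i))$, so Observation~\ref{obs:cross}$(L)$ gives $X(v_i)\subseteq N(v)$.
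It follows that
\[
X(v_i)\cup Y\cup\{z\}\cup Z\quad\text{is a clique.}
\]

In particular, $X(v_i)\cup Y$ is a clique in $N(z)$ of size $|X(v_i)|+w\le\omega-m\le m-1$.
It lies left of $S_{t-1}$, because $Y\cup\{v_i\}\subseteq L(S_{t-1})$ and $X(v_i)$ is left of $v_i$.
So it was a candidate for $X(z)$, which gives
\[
|X(z)|\ge|X(v_i)|+w.
\]
Thus $\kappa(z)$ and $\kappa(v_i)$ differ in the second coordinate, a contradiction.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
We may assume that $G$ is nonempty.
Take the splitting tree of Section~\ref{sec:witnesses}.
Partition the blue vertices into at most $256$ sets according to $\kappa$.
Partition the red vertices into at most $256$ sets by the mirror image of this coloring, with its own labels $\gamma$.
The white vertices form one more set.

By Proposition~\ref{prop:white}, Lemma~\ref{lem:coloring}, and the mirror image of that lemma, every clique inside one of these sets has size at most
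\[
a+m-1=m+q+w+4h
\le\Bigl(\frac\omega2+1\Bigr)+\Bigl(\frac\omega{16}+1\Bigr)+\Bigl(\frac\omega{16}+1\Bigr)+4h
=\frac58\omega+4h+3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $h(\omega)=\mathcal O(\log\omega)$, there is an integer $\omega_0\ge2$ such that
\[
\tfrac58\omega+4h(\omega)+3\le0.64\,\omega\qquad\text{for all }\omega>\omega_0.
\]
We show by induction on $\omega\ge1$ that every capped graph with clique number at most $\omega$ has chromatic number at most $4^{\omega_0}\omega^{14}$.

For $\omega\le\omega_0$, this follows from Theorem~\ref{thm:DKMW}(i).
For $\omega>\omega_0$, Theorem~\ref{thm:partition} partitions the graph into at most $513$ capped graphs with clique number at most $\lfloor0.64\,\omega\rfloor$.
Color them by induction, using disjoint palettes.
As $513\cdot0.64^{14}<0.993$, the total number of colors is at most
\[
513\cdot4^{\omega_0}(0.64\,\omega)^{14}\le4^{\omega_0}\omega^{14}.
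\]

By Theorem~\ref{thm:DKMW}(ii), a curve pseudo-visibility graph needs at most three times as many colors.
The theorem follows with $c=3\cdot4^{\omega_0}$.
\end{proof}

\end{document}
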